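\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Approximability of Transverse Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Transverse Vertex Cover} (TVC) is the StoqMA-hard problem of minimizing a 1-local Hamiltonian over superpositions of the vertex covers of a graph. Parekh, Rayudu and Thompson gave a $(2+\sqrt2)$-approximation and left the optimal ratio open. We give a deterministic classical $2$-approximation that outputs a product state. This ratio is optimal under the Unique Games Conjecture. We then obtain the same ratio, up to an exponentially small additive error, for arbitrary positive semidefinite 1-local terms and arbitrary 2CNF constraints. In that setting product states achieve no constant ratio. Finally, we improve the ratio for the prize-collecting version of TVC, a form of the antiferromagnetic transverse field Ising model, from $4.194$ to $3$.
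\end{abstract}

\section{Introduction}

Vertex Cover is a basic constrained minimization problem, and its approximability is well understood. Both linear programming~\cite{Hoc82} and the primal-dual method~\cite{BE81} give a $2$-approximation. Khot and Regev~\cite{KR08} showed that every smaller constant is NP-hard to achieve under the Unique Games Conjecture (UGC), and a recent preprint~\cite{Ope26} gives the same hardness without the conjecture.

Less is known about the quantum counterpart of constraint satisfaction, in which one optimizes the energy of a local Hamiltonian. An optimal state can be entangled, so a classical algorithm competes with solutions that it may be unable to write down. Most work in this area concerns unconstrained maximization problems such as Quantum Max Cut~\cite{GP19,AGM20,PT21}.

Parekh, Rayudu and Thompson~\cite{PRT24} began the study of approximation algorithms for \emph{constrained} local Hamiltonians. Their main example is Transverse Vertex Cover. Each vertex of a graph carries a qubit, the state must be supported on vertex covers, and the cost of a vertex is a weighted projector that need not be diagonal. The constraint is the Rydberg blockade, and TVC contains the PXP model on an arbitrary graph. They proved that TVC is StoqMA-hard and gave a $(2+\sqrt2)$-approximation by a quantum local ratio method. They asked how the rounding of convex relaxations compares with that method, and whether extensions of the method, notably to entangled states, can give an approximation that is optimal under the UGC~\cite[Open questions 3 and 4]{PRT24}. To our knowledge, the gap between $2$ and $2+\sqrt2$ has not been narrowed since.

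\paragraph{Our contribution}
We close the gap by rounding a linear program.

\begin{theorem}\label{thm:tvc}
There is a deterministic polynomial-time classical algorithm that, given an instance of TVC, returns a feasible product state of energy at most $2\cdot\Opt$.
\end{theorem}

TVC contains Vertex Cover, so $2$ is its approximation threshold, assuming the UGC and $\mathrm P\ne\mathrm{NP}$. On a single edge, product states can lose a factor of $1+1/\sqrt2$, and the earlier ratio is this loss times the classical factor $2$. The two losses need not multiply, because entanglement cannot help much on many edges at the same vertex. We prove that the total violation of the classical edge inequalities at any vertex is less than $1$, whatever its degree.

The definition of TVC requires each vertex to cost at least as much in state $\ket1$ as in state $\ket0$. Without this condition, product states achieve no constant ratio (Example~\ref{ex:product}). Our second algorithm removes the condition by rounding to entangled states. It also allows arbitrary 2CNF constraints.

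\begin{theorem}\label{thm:general}
Let $\Phi$ be a satisfiable 2CNF formula on $n$ variables, and let $H=\sum_i h_i$, where $h_i\succeq0$ acts on qubit $i$. Let $\Opt$ be the minimum energy of a state supported on the solutions of $\Phi$. A deterministic classical algorithm, running in time polynomial in the input size and $\log(1/\epsilon)$, outputs a description of such a state with energy at most $2\cdot\Opt+\epsilon$.
\end{theorem}

The state is obtained from a product state by commuting two-qubit measurements followed by bit flips, and its energy has a closed form. As an application of this construction, we treat the problem in which an edge may be left uncovered at a price.

\begin{theorem}\label{thm:prize}
Let $H=\sum_i h_i+\sum_{ij\in E}J_{ij}\pr{00}_{ij}$, where $h_i\succeq0$ acts on qubit $i$ and $J_{ij}\ge0$. A deterministic classical algorithm, running in time polynomial in the input size and $\log(1/\epsilon)$, outputs a description of a state with energy at most $3\lambda_{\min}(H)+\epsilon$.
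\end{theorem}

The previous ratio was $4.194$, for local terms as in TVC~\cite{PRT24}. We do not know whether Theorem~\ref{thm:prize} is tight; the known lower bound is $2$.

\paragraph{Related work}
When every $h_i$ is diagonal, the problem in Theorem~\ref{thm:general} is minimum cost 2-SAT, for which a $2$-approximation is classical~\cite{GP92,HMNT93}. DeHaan, Huang and Lee~\cite{DHL25} extended this to a $|D|$-approximation for constraints over a domain $D$ that are preserved by the dual discriminator. They show that, after local consistency is enforced, the labels of LP probability at least $1/|D|$ contain a solution. We use the Boolean case of this fact in Section~\ref{sec:2cnf}.

Energy bounds on stars are a standard tool for Quantum Max Cut~\cite{AGM20,PT21}, and Lemma~\ref{lem:star} plays the same role for TVC. The relaxation in Section~\ref{sec:prize} has a constraint of the same form as the monogamy inequality of~\cite{CKW00,OV06}; we prove its validity directly. Our repair procedure is a quantum form of the alteration method~\cite{AS16}. Lipardi, Mestel and Stamoulis~\cite{LMS26} give product-state algorithms for a maximization version of the transverse field Ising model. Ratios for that version do not carry over to minimization.

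\paragraph{Organization of the paper}
Section~\ref{sec:prelim} gives the definitions and the repair procedure. Section~\ref{sec:product} proves Theorem~\ref{thm:tvc}, Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:prize} proves Theorem~\ref{thm:prize}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transverse Vertex Cover}

Let $G=([n],E)$ be a simple graph with one qubit per vertex, and let $N(i)$ be the set of neighbors of $i$. The value $1$ means that a vertex is in the cover. A state is \emph{feasible} for $G$ if it is supported on strings in which no edge has the value $00$. All input matrices have entries with rational real and imaginary parts.

\begin{definition}[\cite{PRT24}]
An instance of TVC consists of a graph $G$ and a Hamiltonian $H=\sum_i h_i$. Each $h_i$ is a nonnegative multiple of a rank-one projector on qubit $i$ and satisfies $\bra1h_i\ket1\ge\bra0h_i\ket0$. The value $\Opt$ is the minimum of $\tr(H\rho)$ over feasible states $\rho$.
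\end{definition}

The minimum is attained at a pure state. Diagonal single-qubit unitaries commute with every $\pr{00}_{ij}$. We may therefore assume, when convenient, that each $h_i$ is real with nonpositive off-diagonal entries.

\subsection{Single-qubit states}

Write $\Pi=\pr1$. For a single-qubit density matrix $\rho$, define
\[
x=\bra0\rho\ket0,\qquad y=\bra0\rho\ket1,\qquad
b=\max\{t:\rho\succeq t\Pi\},\qquad k=\max\{0,1-2b\}.
\]
The matrix $\rho-b\Pi$ is positive semidefinite and singular, so
\begin{equation}\label{eq:decomp}
\rho=b\,\Pi+(1-b)\pr\chi,\qquad \ket\chi=c\ket1+s\ket0,\quad c\ge0,\quad c^2+|s|^2=1.
\end{equation}
We take $\ket\chi=\ket1$ if $b=1$. It follows that $x=(1-b)|s|^2$, $y=(1-b)cs$, and $xb=\det\rho=x(1-x)-|y|^2$. In particular,
\begin{equation}\label{eq:kx}
kx=\max\{0,\ 2|y|^2-x(1-2x)\}.
\end{equation}
If $k>0$, then $x>0$. The parameters of a state $\rho_i$ are written $x_i,y_i,b_i$, and so on.

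\subsection{Repairing a product state}

\begin{definition}
To \emph{repair} a state along $G$, measure the commuting projectors $\pr{00}_{ij}$ for $ij\in E$. Then flip every qubit that is an endpoint of an edge found to be uncovered.
\end{definition}

\begin{lemma}\label{lem:repair}
Repair produces a feasible state and never flips a $1$ to a $0$. If it is applied to $\bigotimes_i\ket{v_i}$ and $p_i=|\braket{0|v_i}|^2$, then the resulting marginal on qubit $i$ is
\[
\beta_i\pr{v_i}+(1-\beta_i)\Pi,\qquad\text{where }\beta_i=\prod_{j\in N(i)}(1-p_j).
\]
\end{lemma}
\begin{proof}
After the measurement, all strings in the support have the same set of uncovered edges. The endpoints of these edges have the value $0$, and flipping them gives a vertex cover.

For the marginal on $i$, we can omit the measurements of edges not incident to $i$ and the flips of other qubits. Indeed, they can be performed last and do not act on $i$. Measuring the neighbors of $i$ in the computational basis does not change the marginal either. It commutes with the remaining operations, so we may do it first. With probability $\beta_i$ all neighbors give $1$, and qubit $i$ is left untouched. Otherwise qubit $i$ is measured, and it ends in state $\ket1$ for both outcomes.
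\end{proof}

\begin{example}\label{ex:product}
Let $G$ be one edge, let $\ket v=\sqrt{1-p}\ket1+\sqrt p\ket0$, and let $h_1=h_2=I-\pr v$. A feasible product state has a qubit in state $\ket1$, so its energy is at least $p$. Repairing $\ket v\ket v$ gives energy $2p^2$. The ratio between the two is unbounded as $p\to0$.
\end{example}

\section{A product-state algorithm for TVC}\label{sec:product}

Write the terms of a TVC instance as $h_i=w_ig_i$, where
\[
w_i=\bra1h_i\ket1,\qquad g_i=\pr{L_i},\qquad \ket{L_i}=\ket1-\tau_i\ket0,\qquad 0\le\tau_i\le1.
\]
Every independent set $S$ gives a feasible product state of energy $\sum_{i\notin S}w_i$: put each qubit $i\in S$ in the kernel of $g_i$, and put the other qubits in state $\ket1$. It therefore suffices to find a vertex cover of weight at most $2\cdot\Opt$.

\subsection{A star inequality}

We first need an estimate for the binomial distribution.

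\begin{lemma}\label{lem:binomial}
Let $d\ge1$, let $\theta=d/(d+1)$, and let $B\sim\mathrm{Bin}(d,1/2)$. Then
\[
\Ex\frac1{2B+\theta}\le\frac{d+\theta}{d^2}=\frac1{d+1}+\frac2{d(d+1)}.
\]
\end{lemma}
\begin{proof}
For $d\le6$, direct evaluation gives the following bounds.
\[
\begin{array}{l|cccccc}
d&1&2&3&4&5&6\\\hline
\text{left side at most}&1.2&0.617&0.401&0.290&0.224&0.182\\
\text{right side at least}&1.5&0.666&0.416&0.300&0.233&0.190
\end{array}
\]
Let $d\ge7$, so that $\theta\ge4/5$. For every integer $m\ge0$,
\begin{align*}
\frac1{2m+4/5}&=\frac{1/2}{m+1}+\frac{3/10}{(m+1)(m+2)}+\frac{12/25}{(m+1)(m+2)(m+2/5)}\\
&\le\frac{1/2}{m+1}+\frac{3/10}{(m+1)(m+2)}+\frac{11/8}{(m+1)(m+2)(m+3)}+\frac38\,\mathbf 1[m=0].
\end{align*}
The identity $\binom dm/\prod_{t=1}^r(m+t)=\binom{d+r}{m+r}/\prod_{t=1}^r(d+t)$ shows that the expectation of $1/\prod_{t=1}^r(B+t)$ is at most $2^r/\prod_{t=1}^r(d+t)$. Hence
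\[
d(d+1)\left(\Ex\frac1{2B+\theta}-\frac1{d+1}\right)
\le\frac{6d^2+73d}{5(d+2)(d+3)}+\frac{3d(d+1)}{8\cdot2^d}.
\]
The first term is at most $9/5$, since $3d^2-28d+54\ge0$ for $d\ge7$. The second term is decreasing for $d\ge 7$ and is less than $1/5$ at $d=7$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $\psi$ be a feasible pure state, and let $\xi_j=\ip\psi{g_j\psi}$. For every vertex $i$ and every set $D\subseteq N(i)$ of size $d\ge1$,
\begin{equation}\label{eq:star}
d\,\xi_i+\sum_{j\in D}\xi_j\ \ge\ d-\frac d{d+1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta=d/(d+1)$ and $M=\theta I+\sum_{j\in D}g_j$. Let $P$ be the projector onto the strings that are $1$ throughout $D$. Write $\psi=\ket1_i\otimes a+\ket0_i\otimes u$. Feasibility gives $Pu=u$, so $\ip u{g_ju}=\|u\|^2$ for $j\in D$. Also $\xi_i=\|a-\tau_iu\|^2$ and $\|a\|^2+\|u\|^2=1$. The left side of \eqref{eq:star} minus the right side is therefore
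\[
\ip a{Ma}-2d\tau_i\operatorname{Re}\ip{Pa}u+(d\tau_i^2+\theta)\|u\|^2
\ \ge\ \ip a{Ma}-\frac{d^2\tau_i^2}{d\tau_i^2+\theta}\|Pa\|^2
\ \ge\ \ip a{Ma}-\frac{d^2}{d+\theta}\|Pa\|^2.
\]
Regard $M$ as an operator on the qubits of $D$, and let $\mu=\bra{1^d}M^{-1}\ket{1^d}$. Cauchy--Schwarz gives $P\preceq\mu M$. It remains to show that $\mu\le(d+\theta)/d^2$.

Measuring the observables $g_j$ in the state $\ket{1^d}$ gives independent random variables $Z_j$ with $\mu=\Ex[1/(\theta+\sum_jZ_j)]$. Each $Z_j$ has mean $1$ and takes values in $\{0,1+\tau_j^2\}\subseteq[0,2]$. By convexity, replacing $Z_j$ with a uniformly random element of $\{0,2\}$ cannot decrease this expectation. Doing so for every $j$ gives $\mu\le\Ex[1/(2B+\theta)]$, and Lemma~\ref{lem:binomial} applies.
\end{proof}

\subsection{Rounding the linear program}

The rounding is a greedy fractional coloring with local demands (see, e.g.,~\cite{KP24}).

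\begin{proof}[Proof of Theorem~\ref{thm:tvc}]
Minimize $\sum_iw_i\xi_i$ subject to $\xi\ge0$ and all the inequalities \eqref{eq:star}. For fixed $i$ and $d$, only the $d$ neighbors with the smallest values need to be checked, so the ellipsoid method solves this program in polynomial time~\cite{GLS88}. By Lemma~\ref{lem:star}, an optimal solution $\xi$ has value at most $\Opt$.

Put $m_i=1-2\xi_i$, and order the vertices with $m_i>0$ by nondecreasing $m_i$. Let $i$ be one of them, let $D$ be the set of its earlier neighbors, and let $T=\sum_{j\in D}m_j$. We claim that
\begin{equation}\label{eq:room}
m_i+T\le1.
\end{equation}
If $D$ is empty, this follows from $\xi_i\ge0$. Otherwise let $d=|D|$. Inequality \eqref{eq:star} says that $dm_i+T\le2d/(d+1)$, and the ordering gives $T\le dm_i$. Thus
\[
\frac{2d}{d+1}(m_i+T)=dm_i+T-\frac{d-1}{d+1}(dm_i-T)\le\frac{2d}{d+1},
\]
which proves \eqref{eq:room}.

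Process these vertices in order. Give $i$ the leftmost subset $A_i\subseteq[0,1)$ of measure $m_i$ that avoids the sets of its earlier neighbors. Such a subset exists by \eqref{eq:room}. All other vertices get the empty set. For every $t\in[0,1)$, the set $S_t=\{i:t\in A_i\}$ is independent, and
\[
\int_0^1\sum_{i\notin S_t}w_i\,dt=\sum_iw_i\min\{1,2\xi_i\}\le2\cdot\Opt.
\]
Each $A_i$ is a union of half-open intervals and introduces at most one new endpoint. There are therefore at most $n+1$ distinct sets $S_t$, and we return the product state of the best one.
\end{proof}

\section{An algorithm for arbitrary local terms}\label{sec:general}

We now allow any $h_i\succeq0$. We compute single-qubit states $\rho_i$ from a relaxation, and construct a feasible state whose marginals satisfy $\rho_i'\preceq2\rho_i$. This at most doubles every positive semidefinite cost. We treat vertex cover constraints first and general 2CNF formulas in Section~\ref{sec:2cnf}.

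\subsection{A semidefinite relaxation}\label{sec:sdp}

The variables are single-qubit density matrices $\rho_i$ and $2\times2$ Hermitian matrices $\sigma_{ij}$ for $j\in N(i)$. Write $P_{ij}=\bra1\sigma_{ij}\ket1$. We minimize $\sum_i\tr(h_i\rho_i)$ subject to the following constraints at each vertex $i$:
\begin{equation}\label{eq:sdp}
\begin{aligned}
0\preceq\sigma_{ij}&\preceq\rho_j&&\text{for }j\in N(i),\\
\tr\sigma_{ij}&\le P_{ij'}&&\text{for }j,j'\in N(i)\text{ with }j<j',\\
(1-P_{ij})\Pi&\preceq\rho_i&&\text{for }j\in N(i).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:valid}
The marginals of every feasible pure state $\psi$ extend to a solution of \eqref{eq:sdp}.
\end{lemma}
\begin{proof}
Let $Q$ project onto the strings in which all neighbors of $i$ greater than $j$ are $1$. Let $\sigma_{ij}$ be the unnormalized marginal of $Q\psi$ on $j$. Since $Q$ does not act on $j$, the matrix $\rho_j-\sigma_{ij}$ is the marginal of $(I-Q)\psi$. This gives the first constraint.

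The number $\tr\sigma_{ij}$ is the probability that all neighbors of $i$ greater than $j$ are $1$, and $P_{ij}$ is the probability that, in addition, $j$ is $1$. This gives the second constraint.

Let $R$ be the projector for the latter event. By feasibility, qubit $i$ is in state $\ket1$ in the vector $(I-R)\psi$, which has squared norm $1-P_{ij}$. Since $R$ does not act on $i$, the third constraint follows.
\end{proof}

The feasible region is bounded. With $\eta=1/(8n)$, the point
\begin{equation}\label{eq:interior}
\rho_i=(1-\eta)\Pi+\eta\pr0,\qquad \sigma_{ij}=(\tfrac14+j\eta)\Pi+\tfrac\eta2\pr0
\end{equation}
satisfies every inequality with slack at least $\eta/2$. The ellipsoid method therefore finds an exactly feasible solution within $\epsilon$ of the optimum, in time polynomial in the input size and $\log(1/\epsilon)$~\cite{GLS88}.

\subsection{Rounding to entangled states}

Given a single-qubit state $\rho$ with decomposition \eqref{eq:decomp}, define its \emph{rounded state} $\ket v$ as follows. If $k=0$, let $\ket v=\ket1$. Otherwise let
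\[
\ket v=\frac{c\ket1+fs\ket0}{\sqrt{c^2+f^2|s|^2}},\qquad\text{where } r=\sqrt k\text{ and }f=\frac r{2-r}.
\]
Put $p=|\braket{0|v}|^2$. The algorithm repairs $\bigotimes_i\ket{v_i}$ along $G$. The next lemma says how large the probability $\beta_i$ in Lemma~\ref{lem:repair} has to be.

\begin{lemma}\label{lem:dominate}
If $\sqrt k\le\beta\le1$, then $\beta\pr v+(1-\beta)\Pi\preceq2\rho$.
\end{lemma}
\begin{proof}
If $k=0$, the left side is $\Pi$ and $b\ge1/2$. If $k=1$, the left side is $\rho$. Assume that $0<k<1$, so that $\beta>k$. By \eqref{eq:decomp},
\[
M:=2\rho-(1-\beta)\Pi=(1+k)\pr\chi+(\beta-k)\Pi.
\]
Since $c\ket1+fs\ket0=f\ket\chi+(1-f)c\ket1$, Cauchy--Schwarz gives
\[
(c^2+f^2|s|^2)\pr v\preceq\left(\frac{f^2}{1+k}+\frac{(1-f)^2c^2}{\beta-k}\right)M.
\]
We have $\beta/(1+k)\le1$ and $\beta/(\beta-k)\le1/(1-r)$. The choice of $f$ gives $(1-f)^2/(1-r)=1-f^2$. So $\beta$ times the expression in parentheses is at most $f^2+(1-f^2)c^2=c^2+f^2|s|^2$. Hence $\beta\pr v\preceq M$.
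\end{proof}

The following lemma lets us bound $\beta_i$ one neighbor at a time.

\begin{lemma}\label{lem:step}
Let $0\preceq\sigma\preceq\rho$, and suppose that $P=\bra1\sigma\ket1>1/2$. Then
\[
2P-1\le(1-p)^2\,(2\tr\sigma-1).
\]
\end{lemma}
\begin{proof}
If $k=0$, then $p=0$ and the claim is immediate. Assume that $k>0$, and put $\kappa=2P-1$, $Q=\bra0\sigma\ket0$ and $a=1-2x$. Since $P\le1-x$, we have $0<\kappa\le a$. Bounding the off-diagonal entries of the positive semidefinite matrices $\sigma$ and $\rho-\sigma$ gives
\[
\sqrt2\,|y|\le\sqrt{(1+\kappa)Q}+\sqrt{(a-\kappa)(x-Q)}.
\]
By Cauchy--Schwarz with weights $\kappa$ and $a-\kappa$,
\[
2|y|^2\le a\left(\frac{(1+\kappa)Q}\kappa+x-Q\right)=ax+\frac{aQ}\kappa.
\]
By \eqref{eq:kx}, this says that $kx\kappa\le aQ$.

Next, $(2-r)^2(1+r^2)\ge\frac12(2-r)^2(1+r)^2\ge2$ for $r\in[0,1]$. Hence $f^2\le k(1+k)/2\le k$. Since $x=(1+k)|s|^2/2$ and $a=c^2-k|s|^2$, we get
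\[
f^2|s|^2\kappa\le kx\kappa\le aQ\le(c^2-f^2|s|^2)Q.
\]
Dividing by $c^2+f^2|s|^2$ gives $p\kappa\le(1-2p)Q$. Therefore $\kappa\le(1-2p)(\kappa+2Q)\le(1-p)^2(\kappa+2Q)$, as required.
\end{proof}

\begin{theorem}\label{thm:round}
For every solution of \eqref{eq:sdp}, repairing $\bigotimes_i\ket{v_i}$ along $G$ gives a feasible state whose marginals satisfy $\rho_i'\preceq2\rho_i$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:repair} and~\ref{lem:dominate}, it suffices to show that $\beta_i^2\ge k_i$. We may assume that $k_i>0$ and that $i$ has neighbors $j_1<\dots<j_d$ with $d\ge1$. Put $\kappa_t=2P_{ij_t}-1$ for $t\le d$, and $\kappa_{d+1}=1$.

The third constraint of \eqref{eq:sdp} gives $b_i\ge1-P_{ij_t}$, so $\kappa_t\ge k_i>0$. Lemma~\ref{lem:step} and the second constraint give $\kappa_t\le(1-p_{j_t})^2\kappa_{t+1}$. For $t=d$ we use $\tr\sigma_{ij_d}\le1$ in place of that constraint. Combining these inequalities gives $k_i\le\kappa_1\le\beta_i^2$.
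\end{proof}

\subsection{General 2CNF constraints}\label{sec:2cnf}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Remove the variables that have the same value in all solutions of $\Phi$. They contribute a fixed nonnegative energy. A \emph{literal} is a pair $(i,\alpha)$ with $\alpha\in\{0,1\}$. Two literals on distinct variables \emph{conflict} if no solution contains both. Both steps can be carried out by solving 2-SAT instances. Solutions of a 2CNF formula are closed under majority, so every partial assignment without conflicts extends to a solution~\cite{JCC98}. A literal conflicts with at most one literal on each other variable, since otherwise it would lie in no solution.

Keep one density matrix $\rho_i$ per variable. For each literal $\ell=(i,\alpha)$, impose a separate copy of the constraints \eqref{eq:sdp} at $i$. In this copy the literals conflicting with $\ell$ are the neighbors, and the basis states are relabeled so that $\ell$ and these literals have the value $0$. The proof of Lemma~\ref{lem:valid} shows that this is a relaxation. Suppose first that we have an exact optimal solution.

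Let $x_\ell=\bra\alpha\rho_i\ket\alpha$. If $\ell$ conflicts with $\ell'$, then the first and third constraints give
\begin{equation}\label{eq:conflict}
\rho_i\succeq x_{\ell'}\pr{1-\alpha},\qquad\text{and hence}\qquad x_\ell+x_{\ell'}\le1.
\end{equation}
The literals with $x_\ell>1/2$ therefore have no conflicts and extend to a solution of $\Phi$. Every literal of this solution has $x_\ell\ge1/2$. This is the Boolean case of the threshold rounding in~\cite{DHL25}. Relabel the values so that this solution is $1^n$.

Call $i$ \emph{frozen} if $(i,0)$ conflicts with some literal $(j,1)$. For frozen $i$, \eqref{eq:conflict} gives $\Pi\preceq2\rho_i$, and we put qubit $i$ in state $\ket1$. On the other variables, let $G$ be the graph of conflicts between literals $(i,0)$ and $(j,0)$. Our solution restricts to a solution of \eqref{eq:sdp} for $G$, and we apply Theorem~\ref{thm:round}. No string in the support of the resulting state has a conflict, so the state is supported on solutions of $\Phi$. Its marginals satisfy $\rho_i'\preceq2\rho_i$, so its energy is at most $2\cdot\Opt$.

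It remains to account for precision. Keep the $\rho_i$ as density matrices, and relax all other inequalities by $\zeta$, or by $\zeta I$ for matrices. The point given by any solution of $\Phi$, with each $\rho_i$ moved a fraction $\zeta/2$ of the way to $I/2$, has slack $\Omega(\zeta)$. So the ellipsoid method finds a feasible point of value at most $\Opt+\zeta$. Now \eqref{eq:conflict} holds up to $2\zeta$, and we use the threshold $1/2+\zeta$ in place of $1/2$. Each frozen qubit satisfies $\Pi\preceq2\rho_i+O(\zeta)I$. The solution restricted to $G$ becomes exactly feasible when we move it a fraction $O(n\zeta)$ of the way to \eqref{eq:interior}. Finally, we compute each $\ket{v_i}$ to precision $\zeta$, which does not affect feasibility. The total error is $\zeta\cdot\mathrm{poly}(n)\cdot(1+\sum_i\|h_i\|)$, and we choose $\zeta$ to make it at most $\epsilon$.
\end{proof}

\section{Application: Prize-collecting TVC}\label{sec:prize}

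We now prove Theorem~\ref{thm:prize} by repairing along a random subgraph. We assume that each $h_i$ is real with nonpositive off-diagonal entries. By the Perron--Frobenius theorem, $H$ then has a ground state with nonnegative amplitudes. All vectors and matrices in this section are real. For a two-qubit state $\omega$, write
\[
z(\omega)=\bra{00}\omega\ket{00},\qquad \delta(\omega)=\bra{01}\omega\ket{10}-\bra{00}\omega\ket{11}.
\]
Let $K=\ket0\bra1-\ket1\bra0$. If $\omega$ is the marginal of $\ket1_i\otimes a+\ket0_i\otimes u$ on $(i,j)$, then $\delta(\omega)=\ip{K_ju}a$.

The relaxation has a single-qubit state $\rho_i$ with $y_i\ge0$ for each vertex, a number $z_{ij}=z_{ji}$ for each edge, and a two-qubit state $\omega_{ij}$ for each ordered pair of adjacent vertices. It minimizes $\sum_i\tr(h_i\rho_i)+\sum_{ij\in E}J_{ij}z_{ij}$ subject to the following convex constraints.
\begin{enumerate}
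\item[(a)] The second marginal of $\omega_{ij}$ is $\rho_j$, and $z(\omega_{ij})=z_{ij}$.
\item[(b)] The first marginal of $\omega_{ij}$ has the same diagonal as $\rho_i$, and its off-diagonal entry is at least $y_i$.
\item[(c)] For every $i$, we have $y_i^2+\sum_{j\in N(i)}\delta(\omega_{ij})^2\le x_i(1-x_i)$.
\end{enumerate}

\begin{lemma}\label{lem:softvalid}
The value of this program is at most $\lambda_{\min}(H)$.
\end{lemma}
\begin{proof}
Take $\rho_i$ and $z_{ij}$ from a nonnegative ground state $\psi$. Fix $i$ with neighbors $j_1,\dots,j_d$, and write $\psi=\ket1_i\otimes a+\ket0_i\otimes u_1$. Obtain $u_{t+1}$ from $u_t$ by the rotation $\cos\phi\,I+\sin\phi\,K_{j_t}$ that maximizes the inner product with $a$. Let $\omega_{ij_t}$ be the marginal of $\ket1_i\otimes a+\ket0_i\otimes u_t$ on $(i,j_t)$. Then
\[
\ip{u_1}a=y_i,\qquad \ip{u_{t+1}}a=\sqrt{\ip{u_t}a^2+\delta(\omega_{ij_t})^2}.
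\]
The rotations before step $t$ do not act on $j_t$, so $u_t$ and $u_1$ have the same marginal on $j_t$. This gives (a) and the diagonal in (b). The inner products are nondecreasing, which gives the rest of (b). Finally, (c) is the inequality $\ip{u_{d+1}}a^2\le\|u_{d+1}\|^2\|a\|^2$.
\end{proof}

In this section we use a different rounded state. Put $p=kx$ and $\ket v=\sqrt{1-p}\ket1+\sqrt p\ket0$.

\begin{lemma}\label{lem:twoqubit}
Let $\omega$ be a real two-qubit state whose marginals $\rho_1,\rho_2$ have $y_1,y_2\ge0$. Then
\[
\sqrt{p_1p_2}\le\sqrt{z(\omega)}+\sqrt{(1-x_1)(1-x_2)}\;|\delta(\omega)|.
\]
\end{lemma}
\begin{proof}
We may assume that $k_1,k_2>0$ and $s_1,s_2>0$. Let $\psi$ be a real purification of $\omega$. For $i=1,2$, define the unit vector $V_i=(\ket{\chi_i}\bra0)_i\,\psi/\sqrt{x_i}$. Then
\[
\ip{V_i}\psi=\frac{c_iy_i+s_ix_i}{\sqrt{x_i}}=\sqrt{1-b_i}.
\]
So the angle $\alpha_i$ between $V_i$ and $\psi$ satisfies $\alpha_i<\pi/4$ and $\cos2\alpha_i=k_i$. By the triangle inequality for angles,
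\[
\ip{V_1}{V_2}\ge\cos(\alpha_1+\alpha_2)=\sqrt{k_1k_2+\sin^2(\alpha_1-\alpha_2)}\ge\sqrt{k_1k_2}.
\]
Let superscripts denote components with respect to qubit $2$. Since $K$ is antisymmetric,
\[
\Delta:=\ip{V_1^1}{\psi^0}-\ip{V_1^0}{\psi^1}=\ip{K_2V_1}\psi=\frac{c_1\delta(\omega)}{\sqrt{x_1}}.
\]
Moreover,
\[
\sqrt{x_2}\,\ip{V_1}{V_2}=c_2\ip{V_1^1}{\psi^0}+s_2\ip{V_1^0}{\psi^0}
=c_2\Delta+\ip{V_1^0}{c_2\psi^1+s_2\psi^0}\le c_2\Delta+\|V_1^0\|.
\]
Multiply by $\sqrt{x_1}$, and use $\|V_1^0\|^2=z(\omega)/x_1$ and $c_i^2\le1-x_i$.
\end{proof}

Given a solution of the relaxation, set $q_{ij}=\max\{0,1-3z_{ij}/(p_ip_j)\}$, with $q_{ij}=0$ if $p_ip_j=0$. Select each edge $ij$ independently with probability $q_{ij}$, and repair $\bigotimes_i\ket{v_i}$ along the selected edges. The output is the resulting mixed state, which is described by the numbers $p_i$ and $q_{ij}$. By Lemma~\ref{lem:repair}, its marginals are
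\[
\rho_i'=\beta_i\pr{v_i}+(1-\beta_i)\Pi,\qquad \beta_i=\prod_{j\in N(i)}(1-q_{ij}p_j).
\]

\begin{lemma}\label{lem:softbeta}
If $k_i>0$, then $\beta_i\ge\exp\bigl(-3b_i(1-x_i)/(2k_i)\bigr)$.
\end{lemma}
\begin{proof}
Suppose that $q_{ij}>0$ and put $\gamma=\sqrt{1-q_{ij}}$, so that $z_{ij}=\gamma^2p_ip_j/3$. By (b) and \eqref{eq:kx}, the parameter $p$ of the first marginal of $\omega_{ij}$ is at least $p_i$. Lemma~\ref{lem:twoqubit} therefore gives
\[
(1-x_i)(1-x_j)\,\delta(\omega_{ij})^2\ge p_ip_j(1-\gamma/\sqrt3)^2\ge\tfrac23\,q_{ij}p_ip_j>0.
\]
The second inequality is equivalent to $(\gamma-1/\sqrt3)^2\ge0$. In particular $q_{ij}p_j\le x_j<1$, and
\[
-\ln(1-q_{ij}p_j)\le\frac{q_{ij}p_j}{1-x_j}\le\frac{3(1-x_i)}{2k_ix_i}\,\delta(\omega_{ij})^2.
\]
Sum over $j$, and note that (c) gives $\sum_j\delta(\omega_{ij})^2\le\det\rho_i=x_ib_i$.
\end{proof}

\begin{lemma}\label{lem:softcost}
For every $i$, we have $\tr(h_i\rho_i')\le3\tr(h_i\rho_i)$.
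\end{lemma}
\begin{proof}
We drop the index $i$ and take $s\ge0$. The matrix $h$ is a nonnegative combination of $I$, $\pr0$ and a matrix $\pr L$, where $\ket L=\ket1-\tau\ket0$ and $\tau\ge0$. The claim is clear for $I$, and it holds for $\pr0$ because $\beta p\le x$. It remains to treat $h=\pr L$.

Put $w=1-b$, $e=\tau s-c$ and $f=\sqrt{kw}$, so that $p=f^2s^2$. Then $\tr(h\rho)=b+we^2$ and $\tr(h\rho')=1-\beta A$, where
\[
A=(1-\tau^2)f^2s^2+2\tau fs\sqrt{1-f^2s^2}\ \ge\ f^2(1-e^2)+2f(1-f)c(c+e).
\]
Here we used $\sqrt{1-f^2s^2}\ge c$. We must show that
\begin{equation}\label{eq:goal}
\beta A+3we^2\ge1-3b.
\end{equation}
The left side is nonnegative, since $c(c+e)=c\tau s\ge0$ and $\beta f^2\le w$. This settles the case $b\ge1/3$.

Assume that $b<1/3$. Then $3w-\beta f^2\ge4/3$. With $m=\beta f(1-f)\le1/4$, we have $2mce+\frac43e^2\ge-\frac34m^2c^2\ge-\frac15mc^2$. By Lemma~\ref{lem:softbeta} and the identity $1-x=b+wc^2$, the left side of \eqref{eq:goal} is therefore at least
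\[
f\left(f+\tfrac95(1-f)c^2\right)\exp\left(-\frac{3b(b+wc^2)}{2k}\right).
\]
For fixed $b$, the logarithm of this expression is concave in $c^2$. So it suffices to check $c=0$ and $c=1$.

At $c=0$, the expression is at least $kw-\frac32wb^2\ge1-3b+\frac12b^2$. At $c=1$, we use three facts: $k\le f\le1$, the function $f(9-4f)/5$ is increasing on $[0,1]$, and $\exp(-t)\ge(2-t)/(2+t)$ for $t\ge0$. They give the lower bound
\[
\frac{(1-2b)(5+8b)}5\cdot\frac{4-11b}{4-5b}=1-3b+\frac{b\,(176b^2-117b+22)}{5(4-5b)}.
\]
The quadratic $176b^2-117b+22$ has negative discriminant, so it is positive. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prize}]
An edge $ij$ is uncovered in the output only if it was not selected, and repair never flips a $1$ to a $0$. So it is uncovered with probability at most $(1-q_{ij})p_ip_j\le3z_{ij}$. Together with Lemma~\ref{lem:softcost}, this bounds the energy of the output by three times the value of the relaxed solution.

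The relaxation is bounded, and all of its inequalities have constant slack at the feasible point
\[
\rho_i=\tfrac12I+\tfrac18X,\qquad \omega_{ij}=(\tfrac12I+\tfrac14X)\otimes\rho_j,\qquad z_{ij}=\tfrac14,
\]
where $X=\ket0\bra1+\ket1\bra0$. By Lemma~\ref{lem:softvalid}, the ellipsoid method finds a feasible solution of value at most $\lambda_{\min}(H)+\epsilon/4$ within the stated time. Computing the output parameters, including the initial phase changes, to polynomially many bits adds at most $\epsilon/4$ to the energy.
\end{proof}

\end{document}
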